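\documentclass[11pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\as}{\mbox{-a.s.}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\begin{document}

\title{The Existence of a Pathwise Stochastic Integral\\ Is Independent of ZFC}
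\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether one map of the paths of integrand and integrator can return the It\^o integral for every semimartingale law and every predictable integrand. Under the Continuum Hypothesis such a map exists, with no domination assumption on the characteristics. In the random real model, where medial limits are available, there is no such map, measurable or not, even for continuous semimartingales. For an explicit family of laws with jumps, aggregation of the integrals of a single integrand is equivalent to the existence of Sierpi\'nski's counterexample to Fubini's theorem.
\end{abstract}

\section{Introduction}

The question studied in this article is whether the stochastic integral is a function of two paths, that of the integrand and that of the integrator. Let $X$ be the coordinate process on the Skorokhod space. We look for a single map $I$ such that $I(H(\omega),X(\omega))$ is a version of $\int H\,dX$ whenever $X$ is a semimartingale under a law $P$ and $H$ is predictable and integrable under $P$. Such a map defines the integral in all models at once. This is needed when one works with many mutually singular laws, for instance in second order backward SDEs \cite{SonerTouziZhang.12, PossamaiRodriguesSaplaouras.25} and in superhedging under volatility uncertainty \cite{NutzSoner.12}.

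If $H$ is the left limit of a c\`adl\`ag process, an explicit map was given by Bichteler~\cite{Bichteler.81}; see also Karandikar~\cite{Karandikar.95}. The model-free integrals of Perkowski and Pr\"omel~\cite{PerkowskiPromel.16} and \L ochowski et al.~\cite{LochowskiPerkowskiPromel.18} likewise rely on path regularity of the integrand. General predictable integrands were reached by Nutz~\cite{Nutz.12}, under two hypotheses. The first is that the characteristics of $X$ be absolutely continuous with respect to one predictable increasing process $A$, common to all laws. The integrand is averaged against $dA$, so that the construction uses the path of $A$ in addition to those of $H$ and $X$. The second is the existence of Mokobodzki's medial limit~\cite{Meyer.73}, which follows from the Continuum Hypothesis (CH) but, by a theorem of Larson~\cite{Larson.09}, not from the usual axioms ZFC. Larson's theorem concerns the tool. It does not tell us whether the existence of the integral depends on the axioms.

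We show that the first hypothesis can be removed, and that an additional axiom then becomes unavoidable (Theorem~\ref{th:main}). Under CH there is a map $I$ for all semimartingale laws and all predictable integrands. After adding $\aleph_2$ random reals there is none, although medial limits still exist. The nonexistence holds without any requirement of measurability, linearity or adaptedness, and it occurs already for continuous semimartingales and indicator integrands. We also give an aggregation problem for one fixed integrand whose set-theoretic strength can be determined exactly (Theorem~\ref{th:equiv}).

The positive result comes from a transfinite recursion, a device that is familiar from the construction of medial limits. The negative result has two steps. First, we construct a process and an integrand whose integral has different values in two filtrations, obtained by revealing a random variable $u$, respectively $v$, at time zero. (The dependence of an integral on the filtration was studied earlier by Zheng~\cite{Zheng.84} and Slud~\cite{Slud.94}.) This is not yet an obstruction on the canonical space, which carries only one filtration. In the second step we therefore encrypt $u$ and $v$ with two one-time pads~\cite{Shannon.49} and store both ciphertexts in $X_0$. Under a law that fixes the first key, the natural filtration contains $u$ and the second ciphertext is noise; under a law that fixes the second key, the roles are reversed. A pathwise integral has to side with one of the keys for each pair of keys, and its choices form a subset of the square that violates Fubini's theorem. Such sets go back to Sierpi\'nski~\cite{Sierpinski.20}, and it is known that they need not exist; see Friedman~\cite{Friedman.80}, Freiling~\cite{Freiling.86} and Ciesielski and Laczkovich~\cite{CiesielskiLaczkovich.03}.

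\section{Main Result}

Let $\Omega=D([0,1];\R)$, let $X$ be the coordinate process and let $\F=(\cF_t)_{t\in[0,1]}$ be the raw filtration $\cF_t=\sigma(X_s,\,s\leq t)$. We write $\fP$ for the set of all laws $P$ on $\Omega$ such that $X$ is a semimartingale in the usual $P$-augmentation of $\F$. Integrands are indexed by $(0,1]$. For $P\in\fP$, let $L(P)$ be the set of processes that are predictable for the augmented filtration and $X$-integrable under $P$. Each $H\in L(P)$ is $P$-indistinguishable from an $\F$-predictable process \cite[Lemma~I.2.17]{JacodShiryaev.03}. Its It\^o integral under $P$ is denoted by $(H\bullet X)^P$.

\begin{definition}\label{de:pathwise}
A \emph{pathwise integral} is a map $I:\R^{(0,1]}\times\Omega\to\R^{[0,1]}$ such that
\begin{equation}\label{eq:pathwise}
  I(H(\omega),\omega)=(H\bullet X)^P(\omega)\quad\mbox{for $P$-almost all }\omega,
\end{equation}
for all $P\in\fP$ and $H\in L(P)$. It is \emph{non-anticipative} if, for all $t<r\leq 1$, the value $I_t(h,\omega)$ depends only on $h|_{(0,r]}$ and $\omega|_{[0,r]}$.
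\end{definition}

No regularity of $I$ is assumed. Let $\T=[0,1)$, with addition modulo one and Lebesgue measure $\lambda$. We shall refer to the following statement.

\begin{enumerate}[label=(S)]
\item There is a set $E\subseteq\T^2$ such that $\{\eta:(\theta,\eta)\in E\}$ has full measure for every $\theta$, and $\{\theta:(\theta,\eta)\in E\}$ is null for every $\eta$.
\end{enumerate}

Under CH, a well-ordering of $\T$ in type $\omega_1$ is such a set. Three cardinals associated with the Lebesgue nullsets will appear; see~\cite{BartoszynskiJudah.95}. The least number of nullsets whose union is not null is $\add(\cN)$, the least number of nullsets that cover $\T$ is $\cov(\cN)$, and the least size of a set that is not null is $\non(\cN)$. The cardinality of the continuum is $\fc$. Both CH and Martin's Axiom imply $\add(\cN)=\fc$.

\begin{theorem}\label{th:main}
\begin{enumerate}[label=\textup{(\roman*)}]
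\item If $\add(\cN)=\fc$, there exists a non-anticipative pathwise integral.
\item If there exists a pathwise integral, then \textup{(S)} holds. For this it suffices to have~\eqref{eq:pathwise} at time $1$, for the laws of continuous semimartingales and for $\{0,1\}$-valued integrands that are Borel functions of $(X_0,t)$.
\item If ZFC is consistent, the existence of a pathwise integral is independent of ZFC. It is also independent of ZFC together with the existence of a medial limit.
\end{enumerate}
\end{theorem}

The same phenomenon occurs when the integrand is fixed. Given $\cP\subseteq\fP$ and a process $H$ that belongs to $L(P)$ for all $P\in\cP$, we say that the integrals of $H$ can be \emph{aggregated} over $\cP$ if some process $Y$ satisfies $Y=(H\bullet X)^P$ $P$-a.s.\ for all $P\in\cP$.

\begin{theorem}\label{th:equiv}
Let $H=\1_{\{\Delta X\neq0\}}$. There is an explicit family $\cP\subseteq\fP$, with $H\in L(P)$ for all $P\in\cP$, such that the integrals of $H$ can be aggregated over $\cP$ if and only if \textup{(S)} holds.
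\end{theorem}

This family comes close to satisfying the hypotheses of \cite[Theorem~2.2]{Nutz.12}. The proof will show that under each $P\in\cP$ the characteristics of $X$ are absolutely continuous with respect to $A_t=t+\sum_{s\leq t}(\Delta X_s)^2$. The differences are that $A$ is merely adapted, and that $H$ is predictable under each law separately.

We shall use three properties of the It\^o integral from Protter~\cite[Theorems~IV.25, IV.26, IV.32]{Protter.05}. It is invariant under an absolutely continuous change of measure. It is local: two integrals with respect to $X$ agree almost surely on the set where the paths of the integrands agree. Finally, it satisfies the dominated convergence theorem, with uniform convergence in probability.

\subsection{Construction by Transfinite Recursion}

We first find, for a given law and integrand, a version of the integral on a set of full measure which no other law and integrand can contradict.

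\begin{lemma}\label{le:sound}
Let $r\in(0,1]$, let $P\in\fP$ and let $H\in L(P)$ be $\F$-predictable. There are a set $S\in\cF_r$ with $P(S)=1$ and an $\cF_r$-measurable function $F$ such that, for all $Q\in\fP$ and $K\in L(Q)$,
\[
  F=(K\bullet X)^Q_r\quad Q\as\quad\mbox{on}\quad S\cap\{H=K\mbox{ on }(0,r]\}.
\]
\end{lemma}

\begin{proof}
Keep $r$ and $P$ fixed. Call a bounded $\F$-predictable process $G$ \emph{good} if there are $S\in\cF_r$ with $P(S)=1$ and an $\cF_r$-measurable $F$ such that $F=(G\bullet X)^Q_r$ $Q$-a.s.\ on $S$, for all $Q\in\fP$. The good processes form a vector space. It contains $\1_{\Gamma\times(s,t]}$ for $\Gamma\in\cF_s$, because we can take $S=\Omega$ and $F=\1_\Gamma(X_{t\wedge r}-X_{s\wedge r})$.

Let $G^n$ be good, with associated pairs $(S_n,F_n)$, and suppose that $(G^n\bullet X)^P_r$ converges in $P$-probability. Choose a subsequence along which $F_{n_k}$ converges $P$-a.s.\ and set
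\begin{equation}\label{eq:limit}
  S:=\bigcap_n S_n\cap\{F_{n_k}\mbox{ converges in }\R\},\qquad F:=\lim_k F_{n_k}\1_S.
\end{equation}
Then $S\in\cF_r$ and $P(S)=1$. This applies in particular if the $G^n$ are uniformly bounded and converge pointwise to some $G$. In that case $(G^n\bullet X)^Q_r\to (G\bullet X)^Q_r$ in $Q$-probability for every $Q\in\fP$, so that $F=(G\bullet X)^Q_r$ $Q$-a.s.\ on $S$ and $G$ is good. By the monotone class theorem, every bounded $\F$-predictable process is good.

Now apply~\eqref{eq:limit} to $G^n:=H\1_{\{|H|\leq n\}}$, which is possible because $H\in L(P)$. Given $Q\in\fP$ and $K\in L(Q)$, let $K^n:=K\1_{\{|K|\leq n\}}$. By locality,
\[
  F_n=(G^n\bullet X)^Q_r=(K^n\bullet X)^Q_r\quad Q\as\quad\mbox{on}\quad S\cap\{H=K\mbox{ on }(0,r]\}.
\]
The right-hand side tends to $(K\bullet X)^Q_r$ in $Q$-probability, and the claim follows.
\end{proof}

\begin{lemma}\label{le:recursion}
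Suppose that $\add(\cN)=\fc$ and let $r\in(0,1]$. There is a map $J_r:\R^{(0,1]}\times\Omega\to\R$ such that $J_r(h,\omega)$ depends only on $h|_{(0,r]}$ and $\omega|_{[0,r]}$, and
\[
  J_r(H(\omega),\omega)=(H\bullet X)^P_r(\omega)\quad P\as\quad\mbox{for all}\quad P\in\fP,\ H\in L(P).
\]
\end{lemma}

\begin{proof}
There are $\fc$ pairs consisting of a law $P\in\fP$ and an $\F$-predictable $H\in L(P)$. List them as $(P_\alpha,H^\alpha)_{\alpha<\fc}$ and let $(S_\alpha,F_\alpha)$ be given by Lemma~\ref{le:sound}. Define $J_r(h,\omega):=F_\alpha(\omega)$, where $\alpha$ is the least ordinal such that
\begin{equation}\label{eq:match}
  \omega\in S_\alpha\quad\mbox{and}\quad H^\alpha(\omega)=h\mbox{ on }(0,r].
\end{equation}
If there is no such ordinal, set $J_r(h,\omega):=0$. This definition involves only $h|_{(0,r]}$ and $\omega|_{[0,r]}$.

Let $P\in\fP$ and $H\in L(P)$. After changing $H$ on a $P$-nullset, we have $(P,H)=(P_\beta,H^\beta)$ for some $\beta<\fc$. For $\alpha\leq\beta$, let $N_\alpha$ be the set of all $\omega$ that satisfy~\eqref{eq:match} with $h=H(\omega)$ and for which $F_\alpha(\omega)\neq(H\bullet X)^P_r(\omega)$. By Lemma~\ref{le:sound}, each $N_\alpha$ is $P$-null. There are fewer than $\add(\cN)$ of these sets, so their union $N$ is $P$-null; here we use that the diffuse part of $P$ is either zero or isomorphic to a multiple of Lebesgue measure. If $\omega\in S_\beta\setminus N$, then the least ordinal satisfying~\eqref{eq:match} with $h=H(\omega)$ exists and is at most $\beta$. Hence $J_r(H(\omega),\omega)=(H\bullet X)^P_r(\omega)$.
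\end{proof}

\subsection{One Integrand in Two Filtrations}

The results of this section are proved in ZFC. Given a process $Z$ and a random variable $u$, we write $\F^u$ for the usual augmentation of the filtration $\sigma(u,Z_s,\,s\leq t)$, $t\in[0,1]$.

\begin{definition}\label{de:ambiguous}
An \emph{ambiguous integral} consists of a probability space $(\Omega',\cF',R)$, a c\`adl\`ag process $Z$ with $Z_0=0$, two $\T$-valued random variables $u,v$ and a $\{0,1\}$-valued process $G$ such that
\begin{enumerate}[label=(\alph*)]
\item $G_t=g(u,t)=g'(v,t)$ for all $t\in(0,1]$, for some Borel functions $g,g':\T\times(0,1]\to\{0,1\}$;
\item $Z$ is a semimartingale both in $\F^u$ and in $\F^v$;
\item the integrals $Y^u$ and $Y^v$ of $G$ with respect to $Z$, computed in $\F^u$ and in $\F^v$, satisfy $Y^u_1\neq Y^v_1$ almost surely.
\end{enumerate}
\end{definition}

In the constructions below, $u$ and $v$ take values in uncountable standard Borel spaces, which we identify with $\T$ by a Borel isomorphism.

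The continuous example rests on the fact that a rapidly oscillating centered drift is nearly invisible against Brownian noise. The proof is the second moment method for Gaussian mixtures; cf.\ Ingster and Suslina~\cite{IngsterSuslina.03}. We write $\cL(\cdot)$ for the law of a random element and $d(\mu,\nu)=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$ for the total variation distance.

\begin{lemma}\label{le:hide}
Let $W$ be a Brownian motion and let $\varphi$ be an independent continuous process with $\varphi(0)=0$. Suppose that $\varphi$ is affine on each interval $[(j-1)/N,j/N]$, and that its slopes $\xi_1,\dots,\xi_N$ are independent, centered and bounded in absolute value by $a$, where $a^4\leq N$. Then
\[
  d\big(\cL(W+\varphi),\cL(W)\big)\leq \frac{a^2}{2\sqrt N}.
\]
\end{lemma}

\begin{proof}
Let $L$ be the density of $\cL(W+\varphi)$ with respect to Wiener measure, and let $(\tilde\xi_j)$ be an independent copy of $(\xi_j)$. Each $\xi_j\tilde\xi_j$ is centered and bounded by $a^2$. The Cameron--Martin formula and Hoeffding's lemma give
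\[
  E[L(W)^2]=\prod_{j=1}^N E\big[e^{\xi_j\tilde\xi_j/N}\big]\leq e^{a^4/(2N)}\leq 1+\frac{a^4}{N}.
\]
The distance equals $\frac12E|L(W)-1|$, which is at most $\frac12(E[L(W)^2]-1)^{1/2}$.
\end{proof}

\begin{lemma}\label{le:continuous}
There is an ambiguous integral in which $Z$ is continuous.
\end{lemma}

\begin{proof}
\emph{Step 1: The integrand.} For $n\geq1$, let $N_n:=2^{12n}$ and call $((j-1)/N_n,j/N_n]$, $1\leq j\leq N_n$, the intervals of generation $n$. Attach to all these intervals independent labels, each equal to $k\geq1$ with probability $2^{-k}$, and let $W$ be a Brownian motion independent of the labels. We denote by $\kappa_n(t)$ the label of the interval of generation $n$ that contains $t$.

Let $u$ be the family of the numbers $\lfloor\kappa/2\rfloor$, and $v$ the family of the numbers $\lceil\kappa/2\rceil$, where $\kappa$ runs through all labels. Thus $u$ records, for each label, to which of the classes $\{1\},\{2,3\},\{4,5\},\dots$ it belongs, while $v$ does the same for the classes $\{1,2\},\{3,4\},\dots$. Set
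\[
  D:=\Big\{t\in(0,1]:\ \sup_n\kappa_n(t)<\infty\Big\},\qquad G:=\1_D.
\]
The set $D$ does not change if $\kappa_n$ is replaced by $\lfloor\kappa_n/2\rfloor$ or by $\lceil\kappa_n/2\rceil$, so (a) holds. For fixed $t$, the sequence $\kappa_n(t)$ is i.i.d.\ with unbounded support. By Fubini's theorem, $D$ is almost surely a Lebesgue nullset.

\emph{Step 2: The integrator.} Let $b_0:=1$ and $b_n:=2^n\1_{\{\kappa_1=\dots=\kappa_n=1\}}$; these are functions of $u$. Let $w(k):=2$ for odd $k$ and $w(k):=-1$ for even $k$, and define
\begin{align*}
  \varphi_n(t)&:=\int_0^t b_{n-1}(s)\,\big(w(\kappa_n(s))-1\big)\,ds,\\
  \psi_n(t)&:=\int_0^t b_{n-1}(s)\,w(\kappa_n(s))\1_{\{\kappa_n(s)\geq2\}}\,ds.
\end{align*}
Both functions are affine on the intervals of generation $n$, with slopes bounded by $2^n$, and
\begin{equation}\label{eq:telescope}
  \varphi_n(t)-\psi_n(t)=\int_0^t(b_n-b_{n-1})(s)\,ds.
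\end{equation}
Let $\cG_n$ be generated by $v$ and the labels of the generations before $n$. Let $\cH_n$ be generated by $u$ and the same labels. Within any class of two consecutive integers, the smaller one has conditional probability $2/3$. On $\{2j-1,2j\}$ the function $w-1$ takes the values $1$ and $-2$, and on $\{2j,2j+1\}$ the function $w$ takes the values $-1$ and $2$. In both cases the conditional mean is zero. Therefore,
\begin{equation}\label{eq:centered}
\begin{split}
  &\mbox{the slopes of $\varphi_n$ are independent and centered given $\cG_n$;}\\
  &\mbox{the slopes of $\psi_n$ are independent and centered given $\cH_n$.}
\end{split}
\end{equation}
It follows that $\varphi_n(1)$ and $\psi_n(1)$ have $L^2$-norm at most $2^n/\sqrt{N_n}=32^{-n}$. By Doob's inequality, $\sup_t|\varphi_n(t)|$ and $\sup_t|\psi_n(t)|$ have $L^2$-norm at most $2\cdot 32^{-n}$. Hence $\sum_n\varphi_n$ and $\sum_n\psi_n$ converge uniformly outside a nullset, which we discard. We set
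\[
  Z:=W+\sum_n\varphi_n,\qquad B_t:=\lim_n\int_0^tb_n(s)\,ds.
\]
(The measure $dB$ is a Mandelbrot cascade; cf.\ \cite{KahanePeyriere.76}.) Writing $\id(t)=t$, we obtain from~\eqref{eq:telescope} that
\[
  B=\id+\sum_n(\varphi_n-\psi_n),\qquad Z=W+B-\id+\sum_n\psi_n.
\]
The process $B$ is continuous, increasing and a function of $u$. It is constant on every interval of generation $n$ on which $b_n$ vanishes. Thus $dB$ is carried by $\bigcap_n\{b_n>0\}$, which is a subset of $D$. Moreover, $E|B_1-1|\leq2\sum_n32^{-n}=2/31$, so that $B_1=0$ has probability at most $2/31$.

\emph{Step 3: Two comparisons.} Condition on $\cG_n$. Then $v$ and $\varphi_1,\dots,\varphi_{n-1}$ are fixed, and by~\eqref{eq:centered} we may apply Lemma~\ref{le:hide} to $\varphi_n$, with $a=2^n$ and $N=N_n$. Since $d$ is invariant under translations and convex, this yields
\[
  d\bigg(\cL\Big(v,W+\sum_{m\leq n}\varphi_m\Big),\,\cL\Big(v,W+\sum_{m<n}\varphi_m\Big)\bigg)\leq\frac12\,16^{-n}.
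\]
We sum over $n$ and use that $d$ is lower semicontinuous under weak convergence. The same argument applies to $\psi_n$, conditionally on $\cH_n$, because $B$ is a function of $u$. The results are
\begin{equation}\label{eq:TV}
  d\big(\cL(v,Z),\cL(v,W)\big)\leq\frac1{30},\qquad d\big(\cL(u,Z),\cL(u,W+B-\id)\big)\leq\frac1{30}.
\end{equation}

\emph{Step 4: The measure $R$.} By~\eqref{eq:TV} and the Lebesgue decomposition, there is a Borel set $\Gamma_1$ with $\cL(v,Z)(\Gamma_1)\geq29/30$ on which $\cL(v,Z)$ is absolutely continuous with respect to $\cL(v,W)$. There is an analogous set $\Gamma_2$ for $\cL(u,Z)$ and $\cL(u,W+B-\id)$. The event
\[
  \{(v,Z)\in\Gamma_1\}\cap\{(u,Z)\in\Gamma_2\}\cap\{B_1>0\}
\]
has probability at least $1-2/30-2/31>0$. Let $R$ be the conditional probability given this event.

The process $W$ is a Brownian motion independent of $v$, and $\int_0^1\1_D\,dW=0$ because $D$ is null. The process $W+B-\id$ is a semimartingale in the filtration that it generates together with $u$, and the integral of $\1_D$ with respect to it is $\int_0^1\1_D\,dB=B_1$. The laws of $(v,Z)$ and $(u,Z)$ under $R$ are absolutely continuous with respect to the laws in these two models. Hence, under $R$, the process $Z$ is a semimartingale in $\F^v$ and in $\F^u$, with $Y^v_1=0$ and $Y^u_1=B_1>0$.
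\end{proof}

If jumps are allowed, there is a shorter example in which all the ingredients can be read from the path of $Z$.

\begin{lemma}\label{le:jumps}
There is an ambiguous integral such that $G=\1_{\{\Delta Z\neq0\}}$, the variables $u$ and $v$ are Borel functions of $Z$, and
\[
  Y^u=Z,\qquad Y^v=Z-\id.
\]
\end{lemma}

\begin{proof}
Let $N^k$, $k\geq1$, be independent Poisson processes with intensities $2^k$, and let $\Pi_k$ be the set of jump times of $N^k$ in $(0,1]$. Define
\[
  Z_t:=\sum_{k\geq1}(-2)^{-k}\big(N^k_t-2^kt\big).
\]
The series converges uniformly in $t$, in $L^2$. After discarding a nullset we have $\Pi_k=\{t:\Delta Z_t=(-2)^{-k}\}$, and $Z$ has no other jumps. Thus
\[
  u:=(\Pi_1\cup\Pi_2,\ \Pi_3\cup\Pi_4,\ \dots),\qquad v:=(\Pi_1,\ \Pi_2\cup\Pi_3,\ \Pi_4\cup\Pi_5,\ \dots)
\]
are Borel functions of $Z$. Each of them determines $G=\1_{\bigcup_k\Pi_k}$ as required in~(a).

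Let $M^k:=(-2)^{-k}N^k+(-2)^{-k-1}N^{k+1}$. The compensators of the two summands cancel, so that
\begin{equation}\label{eq:twoSums}
  Z=\sum_{k\text{ odd}}M^k=\id-\tfrac12N^1+\sum_{k\text{ even}}M^k.
\end{equation}
Given $\Pi_k\cup\Pi_{k+1}$, the points of this set belong to $\Pi_k$ independently, each with probability $1/3$. The jumps of $M^k$ are then independent, with mean $\frac13(-2)^{-k}+\frac23(-2)^{-k-1}=0$. It follows that the $M^k$ with $k$ odd are orthogonal martingales in $\F^u$, and that those with $k$ even are orthogonal martingales in $\F^v$. Since $E[(M^k_1)^2]=2^{-k}+2^{-k-1}$, the two series in~\eqref{eq:twoSums} converge as square-integrable martingales in the respective filtrations. This proves~(b).

Each $M^k$ is the sum of its finitely many jumps, and $G=1$ at the times of these jumps. Hence the integral of $G$ with respect to $M^k$ is $M^k$, and the same holds for $N^1$. On the other hand, $\int G\,dt=0$. Integrating the two expressions in~\eqref{eq:twoSums} term by term gives $Y^u=Z$ and $Y^v=Z-\id$.
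\end{proof}

\subsection{Encrypting the Filtration}

We now transfer an ambiguous integral to the canonical space. Fix a Borel bijection $\gamma:\T^2\to\R$, with inverse $(\gamma_1,\gamma_2)$. For a pair of keys $(\theta,\eta)\in\T^2$, define a process on $\Omega'$ by
\[
  X^{\theta,\eta}:=\gamma(\theta+u,\,\eta+v)+Z.
\]
Let $P_\theta$ be the law of $X^{\theta,\eta}$ when $\theta$ is fixed and $(\eta,\omega')$ has distribution $\lambda\otimes R$. Let $Q_\eta$ be its law when $\eta$ is fixed and $(\theta,\omega')$ has distribution $\lambda\otimes R$. On $\Omega$, we introduce the $\F$-predictable processes
\[
  H^\theta_t:=g(\gamma_1(X_0)-\theta,\,t),\qquad K^\eta_t:=g'(\gamma_2(X_0)-\eta,\,t).
\]
They have the same path at $X^{\theta,\eta}$:
\begin{equation}\label{eq:samePath}
  H^\theta(X^{\theta,\eta})=G=K^\eta(X^{\theta,\eta})\quad\mbox{for all}\quad(\theta,\eta)\in\T^2.
\end{equation}

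\begin{lemma}\label{le:pad}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\theta$, we have $P_\theta\in\fP$ and $(H^\theta\bullet X)^{P_\theta}(X^{\theta,\eta})=Y^u$ for $\lambda\otimes R$-almost all $(\eta,\omega')$. For every $\eta$, we have $Q_\eta\in\fP$ and $(K^\eta\bullet X)^{Q_\eta}(X^{\theta,\eta})=Y^v$ for $\lambda\otimes R$-almost all $(\theta,\omega')$.
\item Suppose that some map $J:\R^{(0,1]}\times\Omega\to\R$ satisfies, for all $\theta,\eta\in\T$,
\[
  J(H^\theta,X)=(H^\theta\bullet X)^{P_\theta}_1\ \ P_\theta\as,\qquad J(K^\eta,X)=(K^\eta\bullet X)^{Q_\eta}_1\ \ Q_\eta\as
\]
Then \textup{(S)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\theta$. Under $\lambda\otimes R$, the variable $\eta+v$ is uniform and independent of $\omega'$, by the translation invariance of $\lambda$. As $\theta$ is a constant, $X^{\theta,\eta}_0$ generates the same $\sigma$-field as the pair $(u,\eta+v)$. The natural filtration of $X^{\theta,\eta}$ is therefore, up to augmentation, the initial enlargement of $\F^u$ by an independent random variable. Such an enlargement preserves local martingales, and hence the semimartingale property of $Z$ and the integral $Y^u$. Passing to the law of $X^{\theta,\eta}$ and using~\eqref{eq:samePath}, we obtain the first assertion. The second one is symmetric.

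(ii) Define
\[
  E:=\big\{(\theta,\eta)\in\T^2:\ J(G,X^{\theta,\eta})=Y^u_1\ \ R\as\big\}.
\]
Fix $\theta$. By the hypothesis, (i) and~\eqref{eq:samePath}, the identity $J(G,X^{\theta,\eta})=Y^u_1$ holds for all $(\eta,\omega')$ outside a measurable $\lambda\otimes R$-nullset. Almost every $\eta$-section of that set is $R$-null. Thus $(\theta,\eta)\in E$ for almost all $\eta$.

Now fix $\eta$. In the same way, for almost all $\theta$ we have $J(G,X^{\theta,\eta})=Y^v_1$ $R$-a.s. Since $Y^v_1\neq Y^u_1$ $R$-a.s., it follows that $(\theta,\eta)\notin E$ for almost all $\theta$. Observe that Fubini's theorem was applied only to nullsets, so that no measurability of $J$ was needed.
\end{proof}

We can now assemble the proofs of the two theorems.

\begin{proof}[Proof of Theorem~\ref{th:main}.]
(i) For each rational $r\in(0,1]$, take $J_r$ from Lemma~\ref{le:recursion}. Set $I_1:=J_1$. For $t<1$, let $I_t$ be the limit of $J_r$ as $r\downarrow t$ through the rationals $r>t$ if this limit exists in $\R$, and let $I_t:=0$ otherwise. Then $I$ is non-anticipative. Given $P\in\fP$ and $H\in L(P)$, the identities of Lemma~\ref{le:recursion} hold $P$-a.s.\ for all rational $r$ simultaneously, and~\eqref{eq:pathwise} follows from the right-continuity of $(H\bullet X)^P$.

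(ii) Apply Lemma~\ref{le:pad} to the ambiguous integral of Lemma~\ref{le:continuous}, with $J=I_1$. The laws $P_\theta$ and $Q_\eta$ are carried by continuous paths, and $H^\theta$ and $K^\eta$ are $\{0,1\}$-valued Borel functions of $(X_0,t)$.

(iii) In a model of CH, a medial limit exists~\cite{Meyer.73} and a pathwise integral exists by~(i). Add $\aleph_2$ random reals to such a model. In the extension, $\non(\cN)=\aleph_1$ and $\cov(\cN)=\aleph_2$; see \cite[Section~7.6]{BartoszynskiJudah.95}. There is still a medial limit, because the existence of one is preserved by forcing with the measure algebra of $\{0,1\}^\kappa$, for any cardinal $\kappa$; see Fremlin~\cite[553N]{Fremlin.08}.

In view of (ii), it remains to recall why $\non(\cN)<\cov(\cN)$ refutes (S). Suppose that $E$ is as in (S) and let $\Theta\subseteq\T$ be a non-null set of size $\non(\cN)$. The nullsets $\{\eta:(\theta,\eta)\notin E\}$, $\theta\in\Theta$, are too few to cover $\T$. Hence some $\eta$ satisfies $(\theta,\eta)\in E$ for all $\theta\in\Theta$. The section of $E$ at $\eta$ contains $\Theta$ and is not null, a contradiction.
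\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:equiv}.]
Start from the ambiguous integral of Lemma~\ref{le:jumps} and let $\cP:=\{P_\theta:\theta\in\T\}\cup\{Q_\eta:\eta\in\T\}$. By~\eqref{eq:samePath}, the process $H=\1_{\{\Delta X\neq0\}}$ is indistinguishable from $H^\theta$ under $P_\theta$ and from $K^\eta$ under $Q_\eta$. Thus $H\in L(P)$ for all $P\in\cP$, and Lemma~\ref{le:pad}(i) gives
\begin{equation}\label{eq:values}
  (H\bullet X)^{P_\theta}=X-X_0,\qquad (H\bullet X)^{Q_\eta}=X-X_0-\id.
\end{equation}
If $Y$ aggregates these integrals, then Lemma~\ref{le:pad}(ii) applies to $J(h,\omega):=Y_1(\omega)$, and (S) holds.

Conversely, let $E$ be as in (S). Write $u=U(Z)$ and $v=V(Z)$ with Borel maps $U,V:\Omega\to\T$. The Borel map
\[
  k:=\big(\gamma_1(X_0)-U(X-X_0),\ \gamma_2(X_0)-V(X-X_0)\big)
\]
recovers the keys; that is, $k(X^{\theta,\eta})=(\theta,\eta)$. Under $P_\theta$, the first component of $k$ is $\theta$ and the second is uniform, so that $k\in E$ almost surely. Under $Q_\eta$, we similarly have $k\notin E$ almost surely. By~\eqref{eq:values}, the process
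\[
  Y_t:=X_t-X_0-t\,\1_{\{k\notin E\}}
\]
aggregates the integrals. It is c\`adl\`ag and adapted to the augmentation of $\F$ under each $P\in\cP$.
\end{proof}

\begin{remark}
(i) Theorem~\ref{th:main}(i) extends to larger filtrations if the additional information is an argument of $I$. The proof is unchanged when $\Omega=D([0,1];\R^d)$, the integrator is the first coordinate and $\F$ is generated by all coordinates. Some such argument is needed: by Lemma~\ref{le:continuous}, no function of the paths of integrand and integrator is correct in all filtrations. In particular, in a general filtration one cannot eliminate the path of $A$ from the construction in~\cite{Nutz.12}.

(ii) If a medial limit exists, the integrals of any single $\F$-predictable process can be aggregated over all laws under which it is integrable. Indeed, by \cite[Lemma~2.5]{Nutz.12}, the class of bounded processes with this property is closed under bounded pointwise limits; one concludes by the monotone class theorem and truncation. In the random real model, every $\F$-predictable process therefore has an aggregated integral. What fails is a choice of these integrals that depends on the integrand only through its path.

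(iii) A set $E$ as in (S) is not Lebesgue measurable. For any pathwise integral, the map $(\theta,\eta,\omega')\mapsto I_1(G,X^{\theta,\eta})$ is thus not measurable for the completion of $\lambda\otimes\lambda\otimes R$, whichever axioms were used to obtain $I$.

(iv) Two questions are not settled here. We place the existence of a pathwise integral between $\add(\cN)=\fc$ and (S), but determine the exact strength only for the problem in Theorem~\ref{th:equiv}. Moreover, our results do not decide whether \cite[Theorem~2.2]{Nutz.12}, with its common predictable process $A$ and with the path of $A$ admitted in the construction, can be proved in ZFC.
\end{remark}

\end{document}
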